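\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\lm}{\lambda^{\rm m}}
\newcommand{\lel}{\lambda^{\rm e}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Compactness and property $(P)$ on rough domains]{Compactness in the $\dbar$-Neumann problem, property $(P)$, and the Aharonov--Bohm effect on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ and Fu proved that a smoothly bounded pseudoconvex Hartogs domain in $\C^2$ has compact $\dbar$-Neumann operator exactly when its boundary satisfies property $(P)$. We determine how much regularity this requires. H\"older continuity of the boundary is enough, and a general modulus of continuity is enough if and only if an explicit integral diverges. For Lipschitz boundaries, the rotations may be replaced by arbitrary local one-parameter groups of biholomorphisms.

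Both sides of the threshold come from a comparison of magnetic and nonmagnetic ground state energies. On one side, capacity estimates and simultaneous approximation make the Aharonov--Bohm effect negligible for many frequencies. On the other, random fluxes make it strong for all large frequencies.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^2$ be a bounded pseudoconvex domain, and let $N$ be the inverse of the $\dbar$-Neumann Laplacian on $(0,1)$-forms. On smooth domains, compactness of $N$ yields global regularity \cite{KN}. The main sufficient condition for compactness is due to Catlin \cite{Ca} and was developed by Sibony \cite{Si}. A compact set $X$ has \emph{property $(P)$} if for every $M$ there is a smooth function $b$ near $X$, with $0\le b\le1$, whose complex Hessian is at least $M$. If $b\Omega$ has this property then $N$ is compact, whatever the regularity of $b\Omega$ \cite{St}.

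The converse holds for convex domains \cite{FS98}. Following work of Matheos \cite{Ma} and of Fu and Straube \cite{FS02}, Christ and Fu \cite{CF} proved it for smoothly bounded \emph{Hartogs domains}, that is, domains invariant under $(z,w)\mapsto(z,e^{i\theta}w)$. Their theorem was extended, still for smooth boundaries, to Hankel operators \cite{SZ} and to domains fibered by balls over a planar base \cite{Jin}. In general the converse is false. Smooth counterexamples were recently found by Wang, Yuan and Zhang in $\C^3$ \cite{WYZ}, and by Yuan in $\C^2$ \cite{Yu}.

Smoothness matters as well. Where the boundary is given by $|w|=e^{-\varphi(z)}$, the argument of \cite{CF} needs $\Delta\varphi$ to be H\"older continuous. The same paper has an example, with $\varphi$ continuous, in which $(P)$ fails although a Kohn Laplacian formed with an auxiliary measure has compact resolvent. Compactness of $N$ is not decided there for that example. In this paper we locate the exact threshold on the scale of moduli of continuity.

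A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. A function $h$ is of class $C^{0,\omega}$ if locally $|h(p)-h(q)|\le C\omega(|p-q|)$. A domain has $C^{0,\omega}$ boundary if near each boundary point, in suitable real affine coordinates, it is the region below the graph of such a function. The decisive condition is
\begin{equation}\label{Q}
\int_e^\infty\frac{L(t)}{t^2\log t}\,dt=\infty,\qquad\text{where } L(t)=\log\frac1{\omega(e^{-t})}.
\end{equation}
It holds for $\omega(r)=r^\alpha$, $0<\alpha\le 1$. If $L(t)=t/(\log\log t)^\beta$ for large $t$, with $\beta>0$, it holds exactly when $\beta\le1$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex Hartogs domain. Suppose that its boundary is H\"older continuous of some positive order or, more generally, of class $C^{0,\omega}$ with $\omega$ satisfying \eqref{Q}. Then $N$ is compact if and only if $b\Omega$ has property $(P)$.
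\end{theorem}

The hypothesis on $\omega$ cannot be weakened.

\begin{theorem}\label{thm:sharp}
For every modulus $\omega$ which violates \eqref{Q} there is a bounded pseudoconvex domain $\Omega=\{|z|<2,\ |w|<e^{-\varphi(z)}\}$ with $C^{0,\omega}$ boundary, such that $N$ is compact and $b\Omega$ does not have property $(P)$.
\end{theorem}

By Yuan's example the symmetry cannot simply be dropped. For Lipschitz boundaries, however, any continuous symmetry will do, even a local one.

\begin{theorem}\label{thm:sym}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex domain with Lipschitz boundary. Suppose that each boundary point has a connected neighborhood carrying a holomorphic vector field $Z\not\equiv0$ such that the local flow of $\re Z$ preserves $\Omega$. Then $N$ is compact if and only if $b\Omega$ has property $(P)$.
\end{theorem}

This applies, for instance, to circular and quasi-circular domains. We do not treat the Kohn Laplacian on rough boundaries.

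As in \cite{Ma,FS02,CF}, the heart of the matter lies in one variable. For a continuous subharmonic function $\varphi$ on a disc $D$, let
\[
\lel_\varphi(D)=\inf\frac{\int|\nabla f|^2+\int|f|^2\Delta\varphi}{\int|f|^2},\qquad
\lm_\varphi(D)=\inf\frac{4\int|f_z|^2e^{2\varphi}}{\int|f|^2e^{2\varphi}},
\]
the infima being taken over nonzero $f\in C_0^\infty(D)$. These are the ground state energies of the Schr\"odinger operators with electric potential $\Delta\varphi$, respectively without and with the magnetic field $\Delta\varphi$. One has $\lel_\varphi\le\lm_\varphi$, and $\lel_{n\varphi}$ increases with $n$.

\begin{theorem}\label{thm:schr}
Let $\omega$ be a modulus.

{\rm(a)} Suppose that \eqref{Q} holds. If $\varphi\in C^{0,\omega}$ is subharmonic on a disc, and $\lambda=\lim_n\lel_{n\varphi}$, then $\liminf_n\lm_{n\varphi}=\lambda$. If $\lambda<\infty$, then for every $\e>0$
\[
\limsup_{R\to\infty}\frac{\log\#\{n\le R:\lm_{n\varphi}<\lambda+\e\}}{\log R}=1.
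\]

{\rm(b)} Suppose that \eqref{Q} fails. Then there is a subharmonic $\varphi\in C^{0,\omega}$ on a disc with $\sup_n\lel_{n\varphi}<\infty$ and $\lm_{n\varphi}\to\infty$. Moreover $\Delta\varphi$ belongs locally to $L(\log L)^p$ for every $p<\infty$.
\end{theorem}

Part (a) applies whenever $\Delta\varphi\in L^p_{\rm loc}$ for some $p>1$, a case which is noted in \cite{CF} for one special family of zero sets. Part (b) may be compared with the classes $L(\log L)^\delta$, $\delta<1$, mentioned there.

The following heuristic explains \eqref{Q}. A hole of radius $e^{-t}$ has capacity about $1/t$ and can carry a flux of about $e^{-L(t)}$. To make $M$ fluxes integral to within a negative power of $t$, one must search through $t^{CM}$ values of $n$. The search can be carried to $n\approx e^{L(t)}$ before smaller holes interfere. So a counterexample needs about $L(t)/\log t$ holes of radius at least $e^{-t}$, and their total capacity is finite exactly when \eqref{Q} fails.

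The idea of applying the pigeonhole principle to the components of a sublevel set, at a scale chosen by summation, is from \cite{CF}. We add a bound for the flux through a component in terms of its Dirichlet energy. This replaces all pointwise information on $\Delta\varphi$. The example uses the Aharonov--Bohm effect, as does that of \cite{CF}, but its fluxes are random. A related volume estimate for fluxes on a square grid occurs in the proof of \cite[Proposition 2.1]{Yu}.

Sections \ref{sec:prelim} and \ref{sec:ineq} contain preliminaries and some inequalities. The example is constructed in Section \ref{sec:constr} and analyzed in Section \ref{sec:b}. Theorem \ref{thm:schr}(a) is proved in Section \ref{sec:a}. Section \ref{sec:red} relates $N$ to $\lm$ for continuous graphs and proves Theorem \ref{thm:sharp}. Theorems \ref{thm:main} and \ref{thm:sym} are proved in Section \ref{sec:last}.

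\section{Preliminaries}\label{sec:prelim}

We write $B(a,r)$ for a disc and $\|x\|_*$ for the distance from $x$ to $\Z$. Local coordinates $(z,\zeta)$, with $\zeta=x+iy$, are always holomorphic and defined near the closure of the box in which they are used.

\subsection{The $\dbar$-Neumann operator}
Let $Q(\gamma)=\|\dbar\gamma\|^2+\|\dbar^*\gamma\|^2$ on $\dom Q=\dom\dbar\cap\dom\dbar^*$. Then $\|\gamma\|^2\le CQ(\gamma)$, with $C$ depending only on the diameter of $\Omega$. The operator $N$ is compact if and only if $\{Q\le1\}$ is precompact in $L^2$, and in that case $S=\dbar^*N$ is compact \cite[Lemma 1]{FS01}.

Every $\alpha\in\dom\dbar$ satisfies $\|\alpha-\dbar S\alpha\|\le C\|\dbar\alpha\|$. Let $\alpha=\alpha_1d\bar z+\alpha_2d\bar\zeta$ in a coordinate box. Let $\psi=(\psi_1,\psi_2)\in L^2$ have compact support in the intersection of $\Omega$ with the box, and suppose that $\dv\psi=\partial_z\psi_1+\partial_\zeta\psi_2\in L^2$. Integration by parts gives
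\begin{equation}\label{test}
\Big|\int\alpha_1\bar\psi_1+\alpha_2\bar\psi_2\Big|\le C\big(\|S\alpha\|\,\|\dv\psi\|+\|\dbar\alpha\|\,\|\psi\|\big),
\end{equation}
where the integral is taken with respect to Lebesgue measure in the coordinates.

\subsection{Schr\"odinger operators}
A continuous subharmonic function $\varphi$ lies in $W^{1,2}_{\rm loc}$, and its Riesz measure $\mu=\Delta\varphi/2\pi$ does not charge sets of capacity zero. Let $\nabla_\varphi=\nabla-i\nabla^\perp\varphi$, where $\nabla^\perp\varphi$ is the gradient rotated by $\pi/2$. For $f\in C_0^\infty(D)$ and $v=fe^\varphi$,
\begin{equation}\label{pauli}
4\int|f_z|^2e^{2\varphi}=\int|\nabla_\varphi v|^2+\int|v|^2\Delta\varphi.
\end{equation}
For smooth $\varphi$ this is an integration by parts \cite[\S2.3]{CF}, and the general case follows by mollifying $\varphi$. Kato's inequality states that $|\nabla|v||\le|\nabla_\varphi v|$, and it holds for each component separately. It gives $\lel_\varphi\le\lm_\varphi$. Compactly supported functions in $W^{1,2}$ are admissible in the definition of $\lm$, and the continuous ones are admissible for $\lel$.

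\subsection{Property $(P)$}
Property $(P)$ is biholomorphically invariant and passes to compact subsets. We use two theorems of Sibony \cite{Si}; see also \cite[Propositions 7 and 8]{FS01}. First, a compact set which is a countable union of compact sets with property $(P)$ has property $(P)$. Second, if $X$ does not have property $(P)$, then some $p\in X$ has a \emph{Jensen measure} $\sigma\ne\delta_p$. This is a probability measure on $X$ with $f(p)\le\int f\,d\sigma$ for all continuous $f$ plurisubharmonic near $X$.

\begin{lemma}\label{jensen}
Let $X$ be a compact set without property $(P)$, and let $E$ be its projection to the $z$-plane. Suppose that $x=\re\zeta$ is constant on each fiber of $X$.

{\rm(a)} There is a nonzero $u\in W^{1,2}(\C)$ supported in $E$. In particular, $E$ has positive area.

{\rm(b)} If $x+\varphi(z)=0$ on $X$, where $\varphi$ is continuous and subharmonic on a disc $D\supset E$, then $\sup_n\lel_{n\varphi}(D)<\infty$.
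\end{lemma}

\begin{proof}
Let $\sigma$ be a nontrivial Jensen measure for $(z_0,\zeta_0)$, and let $\sigma'$ be its projection. Then $\sigma'\neq\delta_{z_0}$. Otherwise $x$ would be constant $\sigma$-a.e., and testing with $\pm y$ and $\pm(x^2-y^2)$ would show that $y$ is constant too. Set
\[
g(z)=\int\log|z-z'|\,d\sigma'(z')-\log|z-z_0|.
\]
By the Jensen property, $g\ge0$, and $g=0$ off $E$. Also $\Delta g=2\pi(\sigma'-\delta_{z_0})\ne0$. Let $g_\e$ be radial mollifications of $g$, and let $u_\e=\min(g_\e,1)$. Then
\[
\int|\nabla u_\e|^2=-\int u_\e\Delta g_\e\le4\pi,
\]
and $u_\e\to u=\min(g,1)$ at every point other than $z_0$. This proves (a).

In case (b), $\int\varphi\,d\sigma'=\varphi(z_0)$ because $x$ is pluriharmonic. The Riesz decomposition of $\varphi$ on a slightly smaller disc gives $\int g\,d\mu=\int\varphi\,d\sigma'-\varphi(z_0)=0$. Hence $\int u_\e^2\,d\mu\to0$, and $\lel_{n\varphi}\le4\pi/\|u\|^2$ for all $n$.
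\end{proof}

\section{Basic inequalities}\label{sec:ineq}

In the first two lemmas $\varphi$ is continuous and subharmonic on $D$, and $v\in W^{1,2}(D)$ is continuous with compact support.

\begin{lemma}\label{cacc}
If $\varphi$ is bounded, then $\int(1+|\nabla\varphi|^2)|v|^2\le C\int|\nabla|v||^2$, with $C$ depending only on $D$ and $\sup|\varphi|$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is smooth and nonnegative. Since $\Delta\varphi^2\ge2|\nabla\varphi|^2$, integration by parts gives $\|v\nabla\varphi\|^2\le2\|\varphi\|_\infty\|v\nabla\varphi\|\,\|\nabla|v|\|$. Combine this with the Poincar\'e inequality.
\end{proof}

The next lemma rests on the Aharonov--Bohm inequality on circles; see \cite{LW} and \cite[\S3]{CF}. The point is that a flux $\theta$ costs an energy of order $\theta$, rather than $\theta^2$, if it is seen on enough scales.

\begin{lemma}\label{square}
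Let $\Sigma\subset D$ be a square with center $a$ and side $2r$, and let $0<\theta\le1$. Suppose that
\[
G=\{s\in(0,1/\theta):\|\mu(B(a,re^{-s}))\|_*\ge\theta\}
\]
has measure at least $1/(2\theta)$. Then $\int_\Sigma|v|^2\le Cr^2\theta^{-1}\int_\Sigma|\nabla_\varphi v|^2$, with $C$ absolute.
\end{lemma}

\begin{proof}
Use polar coordinates $(\rho,\vartheta)$ about $a$. The angular component of $\rho\nabla_\varphi$ is $\partial_\vartheta-i\rho\varphi_\rho$. For almost every $\rho$, the mean of $\rho\varphi_\rho$ over the circle is $m=\mu(B(a,\rho))$. The operator is then conjugate to $\partial_\vartheta-im$ by a periodic unimodular factor, so Fourier series give
\[
\int|v_\vartheta-i\rho\varphi_\rho v|^2\,d\vartheta\ge\|m\|_*^2\int|v|^2\,d\vartheta.
\]
Let $\Phi(s)^2$ be the mean of $|v|^2$ over the circle $\rho=re^{-s}$. Applying Kato's inequality to the radial component, we obtain
\[
\int_\Sigma|\nabla_\varphi v|^2\ge2\pi\int_0^{1/\theta}\big(\Phi'^2+\theta^2\mathbf 1_G\Phi^2\big)\,ds.
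\]
Average the inequality $\Phi(0)^2\le2\Phi(s)^2+2\theta^{-1}\int_0^{1/\theta}\Phi'^2$ over $s\in G$. This yields $\Phi(0)^2\le C\theta^{-1}\int_\Sigma|\nabla_\varphi v|^2$. Finally, by the Poincar\'e and trace inequalities, $\int_\Sigma|v|^2\le Cr^2(\Phi(0)^2+\int_\Sigma|\nabla|v||^2)$.
\end{proof}

We also need a weak form of Beurling's estimate.

\begin{lemma}\label{slit}
Let $h$ be subharmonic on $B(0,d)$, with $h\le A$ and $h(s)\le As/d$ for $0\le s<d$. Then $h(z)\le2A(|z|/d)^{1/3}$.
\end{lemma}

\begin{proof}
On the slit disc $\{\rho e^{i\vartheta}:0<\rho<d,\ 0<\vartheta<2\pi\}$, compare $h$ with the harmonic function $2A(\rho/d)^{1/3}\cos((\vartheta-\pi)/3)$, which is at least $A(\rho/d)^{1/3}$.
\end{proof}

\begin{lemma}\label{apriori}
Let $\Omega\subset\C^2$ be bounded and pseudoconvex, and let $b\le0$ be smooth and plurisubharmonic in $\Omega$. Every $\gamma=\gamma_1d\bar z+\gamma_2d\bar w\in\dom Q$ satisfies
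\[
\|\partial_{\bar w}\gamma_1\|^2\le Q(\gamma),\qquad\int e^b\sum b_{j\bar k}\gamma_j\bar\gamma_k\le Q(\gamma).
\]
\end{lemma}

\begin{proof}
For smooth domains and $b$ smooth up to the boundary, these are the basic estimate and its twisted form \cite[\S2]{BS}. We pass to the general case by the regularization of \cite{St}. Exhaust $\Omega$ by smooth pseudoconvex domains $\Omega_\nu\Subset\Omega$, with Bergman projections $P_\nu$. By the Hodge decomposition there is a form $\gamma_\nu$ in the domain of $Q$ on $\Omega_\nu$, with $\dbar\gamma_\nu=\dbar\gamma$ and $\dbar^*\gamma_\nu=(I-P_\nu)\dbar^*\gamma$. Its energy is at most $Q(\gamma)$.

Extend everything by zero. A weak limit of $P_\nu\dbar^*\gamma$ is holomorphic and orthogonal to the Bergman space of $\Omega$, so it vanishes. Hence a weak limit of $\gamma_\nu$ lies in $\dom Q$ and has the same $\dbar$ and $\dbar^*$ as $\gamma$. It therefore equals $\gamma$, and both inequalities survive the limit.
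\end{proof}

\section{Construction of the example}\label{sec:constr}

In this section and the next we assume that \eqref{Q} fails.

\begin{lemma}\label{scales}
There are numbers $t_k$, defined for large $k$, such that $m_k=L(t_k)+\sqrt{t_k}$ increases to infinity and
\[
\sum_k4^k/t_k<\infty,\qquad m_{k+1}=o(k4^k).
\]
\end{lemma}

\begin{proof}
The function $h(t)=L(t)+\sqrt t$ is an increasing homeomorphism of $[0,\infty)$, and $\int_e^\infty h(t)\,dt/(t^2\log t)<\infty$. Put $t_k(\e)=h^{-1}(\e k4^k)$. For large $t$,
\[
\sum_{k:\,t_k(\e)\le t}4^k\le C_\e\frac{h(t)}{\log h(t)}\le2C_\e\frac{h(t)}{\log t}.
\]
Integrating against $dt/t^2$ shows that $\sum_k4^k/t_k(\e)<\infty$ for each $\e>0$. Choose $k_1<k_2<\cdots$ with $\sum_{k\ge k_i}4^k/t_k(1/i)\le2^{-i}$, and set $t_k=t_k(1/i)$ for $k_i\le k<k_{i+1}$. Then $m_k=k4^k/i$ in this range, and $m_{k+1}\ge2m_k$ for all $k$.
\end{proof}

Fix $k_0\ge4$ so large that $\sum_{k\ge k_0}4^k/t_k$ is less than a small absolute constant, to be specified in Section \ref{sec:b}. In particular, $t_k\ge4^k$. For $k\ge k_0$ divide $[-1,1]^2$ into $4^k$ equal squares, and let $Z_k$ be the set of their centers. The \emph{holes of generation $k$} are the closed discs of radius $\rho_k=e^{-t_k}$ centered at the points of $Z_k$. Let $\ell_k$ be the convolution of $\log|z|$ with a standard radial mollifier supported in $B(0,\rho_k)$.

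Fix a smooth radial function $\chi$ on $D=B(0,2)$ such that $\chi=0$ for $|z|\le1$, $\Delta\chi>0$ for $|z|>1$, and $\Delta\chi=-\frac12\Delta\log(4-|z|^2)$ for $|z|\ge3/2$. For coefficients $\xi_{k,a}\in[0,1]$ define
\begin{equation}\label{phi}
\varphi(z)=\chi(z)+\sum_{k\ge k_0}\ \sum_{a\in Z_k}\xi_{k,a}\,e^{-m_k}\ell_k(z-a).
\end{equation}

\begin{lemma}\label{regularity}
The series converges locally uniformly in $\C$ to a subharmonic function of class $C^{0,\omega}$. Its Laplacian lies in $L(\log L)^p$ for all $p<\infty$.
\end{lemma}

\begin{proof}
On bounded sets $|\ell_k|\le Ct_k$ and $|\nabla\ell_k|\le C/\rho_k$. By concavity of $\omega$,
\[
|\ell_k(z)-\ell_k(z')|\le Ct_k\min\Big(1,\frac{|z-z'|}{\rho_k}\Big)\le Ct_ke^{L(t_k)}\omega(|z-z'|).
\]
The norm of $\Delta\ell_k$ in $L(\log L)^p$ is $O(t_k^p)$. All the assertions now follow from $\sum_k4^kt_k^pe^{-\sqrt{t_k}}<\infty$, which holds for every $p$.
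\end{proof}

Given a large integer $n$, define $k=k(n)$ by $e^{m_k}\le n<e^{m_{k+1}}$. Call a square of generation $k$ \emph{good for $n$} if it satisfies the hypothesis of Lemma \ref{square} for the function $n\varphi$, with $r=\theta=2^{-k}$. Otherwise call it \emph{bad}.

\begin{lemma}\label{random}
The coefficients can be chosen so that the proportion of squares of generation $k(n)$ which are bad for $n$ tends to zero as $n\to\infty$.
\end{lemma}

\begin{proof}
Let the $\xi_{k,a}$ be independent and uniformly distributed. Fix $n$, let $k=k(n)$, and condition on the coefficients of all other generations. For $a\in Z_k$ and $0<s<2^k$, the disc $B(a,2^{-k}e^{-s})$ contains the hole of generation $k$ centered at $a$, and meets no other hole of that generation. Thus
\[
n\mu(B(a,2^{-k}e^{-s}))=ne^{-m_k}\xi_{k,a}+c_a(s),
\]
where $c_a(s)$ is fixed by the conditioning. Since $ne^{-m_k}\ge1$, this number is within $2^{-k}$ of an integer with probability at most $4\cdot2^{-k}$. The expected measure of the set of $s\in(0,2^k)$ for which this happens is at most $4$. So each square is bad with probability at most $2^{3-k}$, and these $4^k$ events are conditionally independent. Put
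\[
\delta_k=\frac{4^{-k}m_{k+1}+2}{(k-3)\log2},
\]
which tends to zero by Lemma \ref{scales}. The probability that at least $\delta_k4^k$ squares are bad is at most
\[
2^{4^k}\,2^{(3-k)\delta_k4^k}\le\exp(-m_{k+1}-4^k).
\]
Summing over $n$, we find that the probability of this happening for some $n$ is at most $\sum_ke^{-4^k}<1$.
\end{proof}

We fix such a choice of coefficients.

\section{Proof of Theorem \ref{thm:schr}(b)}\label{sec:b}

We first show that $\lm_{n\varphi}(D)\to\infty$. Let $f\in C^\infty_0(D)$, $v=fe^{n\varphi}$, and $\mathcal E=4\int|f_z|^2e^{2n\varphi}$. By \eqref{pauli} and Lemma \ref{square}, the integral of $|v|^2$ over the good squares is at most $C2^{-k(n)}\mathcal E$. Its integral over $\{\Delta\chi\ge n^{-1/2}\}$ is at most $n^{-1/2}\mathcal E$. The remaining part $W_n$ of $D$ is covered by the bad squares and the set $\{|z|>1,\ \Delta\chi<n^{-1/2}\}$, so its area tends to zero. By the inequalities of Sobolev and Kato,
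\[
\int_{W_n}|v|^2\le|W_n|^{1/2}\|v\|_{L^4}^2\le C|W_n|^{1/2}\mathcal E.
\]
Hence $\int|v|^2\le o(1)\mathcal E$, uniformly in $f$.

\begin{lemma}\label{noP}
The set $X=\{|z|\le1,\ |w|=e^{-\varphi(z)}\}$ does not have property $(P)$.
\end{lemma}

\begin{proof}
Suppose that $0\le b\le1$ has complex Hessian at least $M$ near $X$. By averaging we may assume that $b$ is invariant under rotations of $w$. Let $\varphi_K$ be the sum in \eqref{phi} restricted to $k\le K$. For large $K$, the function $\beta(z)=b(z,e^{-\varphi_K(z)})$ is defined on the closed unit disc. Let $W$ be the open unit disc with the holes of generation at most $K$ removed. On $W$ the function $\varphi_K$ is harmonic, so $\beta$ is locally the restriction of $b$ to a holomorphic graph. Therefore $\beta_{z\bar z}\ge M$ on $W$.

The function
\[
p(z)=\sum_{k_0\le k\le K}\ \sum_{a\in Z_k}t_k^{-1}\log\frac{|z-a|}4
\]
is harmonic on $W$, negative on the closed unit disc, and at most $-1$ on the removed holes. Its mean over $B(0,1/2)$ is at least $-C\sum_{k\ge k_0}4^k/t_k$, with $C$ absolute. We choose $k_0$ so that this exceeds $-1/4$. Then $p(z_0)>-1/4$ at some $z_0\in W\cap B(0,1/2)$. Now $\beta+M(p-|z|^2)$ is subharmonic on $W$, is at most $1-M$ on $bW$, and is at least $-M/2$ at $z_0$. Hence $M\le2$.
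\end{proof}

By Sibony's union theorem, some compact piece of $X$ on which $\zeta=\log w$ is a coordinate also fails to have property $(P)$. Lemma \ref{jensen}(b) gives $\sup_n\lel_{n\varphi}(D)<\infty$. Together with Lemma \ref{regularity}, this completes the proof. \qed

\section{Ground state energies when the integral diverges}\label{sec:a}

In this section we prove Theorem \ref{thm:schr}(a). Since $\lel\le\lm$, we may assume that $\lambda<\infty$. By scaling we may take $D=B(0,1/2)$. Fix $\e>0$. Standard facts on quasicontinuous representatives of Sobolev functions can be found in \cite{AH}.

\begin{lemma}\label{trial}
There are $c>0$ and a bounded, nonnegative $u\in W^{1,2}(\C)$, compactly supported in $D$, with the following properties. The function $u$ is quasicontinuous and upper semicontinuous, it vanishes $\mu$-a.e., and $u_c=\max(u-c,0)$ satisfies $\|\nabla u_c\|^2<(\lambda+\e)\|u_c\|^2$.
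\end{lemma}

\begin{proof}
Take normalized functions which realize $\lel_{n\varphi}$ to within $1/n$. A subsequence converges weakly in $W^{1,2}_0(D)$ to a function $u_0$ with $\|u_0\|=1$ and $\|\nabla u_0\|^2\le\lambda$. Suitable convex combinations converge to $u_0$ in norm and quasi-everywhere, and to $0$ in $L^2(\mu)$. So the quasicontinuous representative of $u_0$ vanishes $\mu$-a.e. Let $u_1=\min(|u_0|,\eta)$, where $0\le\eta\in C^\infty_0(D)$ is close to $|u_0|$ in $W^{1,2}$.

Choose an open set $O\subset D$ of small capacity such that the restriction of $u_1$ to $\C\setminus O$ is continuous. Let $e_O$ be the equilibrium potential of $O$ relative to $B(0,1)$. It is lower semicontinuous, lies between $0$ and $1$, and equals $1$ on $O$. Hence $u=u_1(1-e_O)$ is upper semicontinuous. It tends to $u_1$ in $W^{1,2}$ as the capacity of $O$ tends to zero. Finally, $u_c\to u$ in $W^{1,2}$ as $c\to0$.
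\end{proof}

Fix a disc $D'\Subset D$ containing the support of $u$. From now on $\mu$ denotes the restriction of the Riesz measure to $\overline{D'}$. Write $U^\nu(z)=\int\log|z-z'|\,d\nu(z')$, so that $\varphi-U^\mu$ is harmonic on $D'$. By Jensen's formula, the hypothesis $\varphi\in C^{0,\omega}$ gives a constant $A$ such that
\[
\int\log^+\frac r{|z-z'|}\,d\mu(z')\le A\omega(r)\qquad(z\in\overline{D'},\ 0<r\le1).
\]
Consequently, if $\nu$ is a measure with $0\le\nu\le n\mu$, then
\begin{equation}\label{pot}
|U^\nu(z)|\le t\,\nu(\C)+nAe^{-L(t)}\qquad(z\in\overline{D'},\ t\ge0).
\end{equation}

The set $\{u<c\}$ is open and carries $\mu$. Let $V_0$ be its unbounded component and $V_1,V_2,\dots$ the others. Its complement $\Gamma$ is a compact subset of $D'$ which contains the support of $u_c$.

\begin{lemma}\label{flux}
There are numbers $t_j>0$, $j\ge1$, such that
\[
\sum_j\frac1{t_j}<\infty,\qquad\mu(V_j)\le\frac{Ae^{-L(t_j)}}{t_j}.
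\]
\end{lemma}

\begin{proof}
Let $f_j=(1-u/c)\mathbf 1_{V_j}$. It is compactly supported in $D'$, and it is continuous relative to any set relative to which $u$ is continuous. On almost every line parallel to an axis, $u$ is absolutely continuous, and $V_j$ meets the line in open intervals at whose endpoints $u=c$. So $f_j\in W^{1,2}$ is quasicontinuous, and $\nabla f_j=-c^{-1}\mathbf 1_{V_j}\nabla u$. The energies $E_j=\|\nabla f_j\|^2$ are positive and have a finite sum.

Let $\mu_j=\mu(V_j)$. Since $f_j=1$ $\mu$-a.e.\ on $V_j$, we have $\mu_j=\int_{V_j}f_j\,d\mu$. The Green function of $D$ is at most $\log(1/|z-z'|)$. By the Cauchy--Schwarz inequality for the Dirichlet integral and \eqref{pot},
\[
\mu_j^2\le E_j\int_{V_j}\int_{V_j}\log\frac1{|z-z'|}\,d\mu\,d\mu\le E_j\,\mu_j\big(t\mu_j+Ae^{-L(t)}\big).
\]
Take $t=t_j=1/(2E_j)$.
\end{proof}

\begin{lemma}\label{approx}
Along some sequence $R\to\infty$, there are at least $R^{1-o(1)}$ integers $n\in[1,R]$ for which one can find a zero-free holomorphic function $F_n$ near $\Gamma$ with
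\[
\sup_\Gamma\big|n\varphi-\log|F_n|\big|=o(1),
\]
uniformly in these $n$.
\end{lemma}

\begin{proof}
Let $I(t)=\{0\}\cup\{j\ge1:t_j\le t\}$, and let $M(t)$ be its cardinality. By Lemma \ref{flux}, $M(t)=O(t)$ and $\int_1^\infty M(t)t^{-2}dt<\infty$. Comparison with \eqref{Q} produces a sequence $t\to\infty$ along which
\begin{equation}\label{goodt}
M(t)\log t=o(L(t)).
\end{equation}
Fix a large $t$ in this sequence. By Lemma \ref{flux}, the components with $j\notin I(t)$ have total mass $O(e^{-L(t)})$. Each $V_j$ is open and connected. We may therefore choose compact connected sets $K_j\subset V_j$, $j\in I(t)$, whose union $K$ satisfies
\[
\mu(\C\setminus K)\le Ce^{-L(t)}.
\]

Let $R=\lfloor e^{L(t)/2}\rfloor$ and $q=\lceil t^3\rceil$. Divide the torus $(\mathbb R/\Z)^{I(t)}$ into $q^{M(t)}$ equal cubes; by \eqref{goodt} their number is $R^{o(1)}$. One cube contains the point $(n\mu(K_j))_j$ for at least $Rq^{-M(t)}$ values of $n\le R$. Taking differences, we obtain $R^{1-o(1)}$ integers $n\in[1,R]$ with
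\[
\|n\mu(K_j)\|_*\le t^{-3}\qquad\text{for all }j\in I(t).
\]
For such an $n$, let $k_j$ be the integer nearest to $n\mu(K_j)$, and set
\[
\nu=\sum_{k_j\ne0}\frac{k_j}{\mu(K_j)}\,\mu|_{K_j},\qquad\tau=n\mu-\nu.
\]
Since $|n\mu(K_j)-k_j|\le n\mu(K_j)$, we have $|\tau|\le n\mu$. Moreover
\[
|\tau|(\C)\le M(t)t^{-3}+CRe^{-L(t)}\le C\big(t^{-2}+e^{-L(t)/2}\big).
\]
Hence \eqref{pot} gives $|U^\tau|\le C(t^{-1}+te^{-L(t)/2})$ on $D'$. This tends to zero by \eqref{goodt}.

A closed curve in $\C\setminus K$ has the same winding number about all points of a given $K_j$, and $\nu(K_j)$ is an integer. So the periods of the conjugate of $U^\nu$ lie in $2\pi\Z$. It follows that $n\varphi-U^\tau=U^\nu+n(\varphi-U^\mu)$ equals $\log|F_n|$ for a zero-free holomorphic function $F_n$ on $D'\setminus K$. This open set contains $\Gamma$.
\end{proof}

To finish, use $f=u_c/\overline{F_n}$ in the definition of $\lm_{n\varphi}$. Since $u_c$ is real, $4|f_z|^2=|\nabla u_c|^2/|F_n|^2$. Therefore
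\[
\lm_{n\varphi}\le(1+o(1))\frac{\|\nabla u_c\|^2}{\|u_c\|^2}<\lambda+\e
\]
for all the integers provided by Lemma \ref{approx}, once $R$ is large. This proves both assertions of Theorem \ref{thm:schr}(a). \qed

\section{Reduction to one variable}\label{sec:red}

For smooth Hartogs domains the relation between $N$ and $\lm$ is due to Matheos \cite{Ma} and to Fu and Straube \cite{FS02}. We need both directions for graphs which are merely continuous, and we need one of them in local form.

\begin{proposition}\label{graph}
Let $\Omega\subset\C^2$ be bounded and pseudoconvex, with $N$ compact. Suppose that $\Omega=\{x+\varphi(z)<0\}$ in coordinates centered at a boundary point, where $\varphi$ is continuous and subharmonic. Then $\lm_{n\varphi}(D)\to\infty$ for every sufficiently small disc $D$ centered at $0$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ such that the coordinates are valid for $|x|,|y|\le10\delta$ and small $z$. Take $D$ so small that $|\varphi|\le\delta$ on $\overline D$. Let $\kappa(\zeta)$ be a cutoff function supported in $\{|x|,|y|<10\delta\}$ and equal to $1$ on $\{|x|,|y|\le5\delta\}$. Fix $A\ge1$, let $n$ be large in terms of $A$, and put $H=\exp(n\zeta+A\zeta^2)$. For $0\neq f\in C_0^\infty(D)$ define
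\[
\mathcal I=\int|f|^2e^{2n\varphi},\qquad\mathcal J=\int|f_z|^2e^{2n\varphi},\qquad\alpha=fe^{2n\varphi}\kappa H\,d\bar z.
\]
The constants $C$ below do not depend on $A$, $n$ or $f$.

Write $s=-n(x+\varphi(z))$, which is positive in $\Omega$. On the support of $\alpha$ we have $Ax^2\le2A\delta^2+s/2$, and so
\[
|H|e^{n\varphi}\le\exp(2A\delta^2-Ay^2-s/2).
\]
Thus for fixed $A$ the forms $(n/\mathcal I)^{1/2}\alpha$ are bounded in $L^2$, and they tend to zero in $L^2$ on compact subsets of $\Omega$, uniformly in $f$. On the support of $\dbar\alpha$, either $|y|\ge5\delta$ or $s\ge4n\delta$. Since $S$ is compact, we conclude that
\[
\|S\alpha\|\le\e_n(\mathcal I/n)^{1/2},\qquad\|\dbar\alpha\|\le Ce^{-23A\delta^2}(\mathcal I/n)^{1/2},
\]
where $\e_n$ is independent of $f$ and tends to zero for fixed $A$.

Choose real functions $\xi\in C_0^\infty(1,2)$ and $\eta\in C_0^\infty(-\delta,\delta)$, both of integral $1$, and set
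\[
a=n\,\xi(s)\,\eta(y),\qquad\psi=\frac{fa}{\overline H}\,(1,-2\varphi_z).
\]
The support of $\psi$ is compact in $\Omega$. On it, $\kappa=1$ and $|H|^{-1}\le Ce^{A\delta^2}e^{n\varphi}$. Since $a_z=\varphi_za_x$ and $\partial_\zeta\overline H=0$, the terms containing $a_x$ cancel in the divergence:
\[
\dv\psi=(f_za+i\varphi_zfa_y)/\overline H.
\]
Apply Lemma \ref{cacc} to $\varphi$ and $v=fe^{n\varphi}$, and then Kato's inequality and \eqref{pauli} to $n\varphi$. This gives
\[
\|\psi\|^2+\|\dv\psi\|^2\le Cne^{2A\delta^2}\int\big(|f|^2+|\varphi_zf|^2+|f_z|^2\big)e^{2n\varphi}\le Cne^{2A\delta^2}\mathcal J.
\]
The left side of \eqref{test} equals $\mathcal I$. Hence
\[
\mathcal I\le C\big(\e_ne^{A\delta^2}+e^{-22A\delta^2}\big)^2\mathcal J.
\]
Let first $n$ and then $A$ tend to infinity.
\end{proof}

\begin{corollary}\label{graphP}
If in addition $\varphi\in C^{0,\omega}$ with $\omega$ satisfying \eqref{Q}, then the boundary point has a compact neighborhood in $b\Omega$ with property $(P)$.
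\end{corollary}

\begin{proof}
By Theorem \ref{thm:schr}(a), $\lel_{n\varphi}(D)\to\infty$. Apply Lemma \ref{jensen}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\varphi$ be the function of Section \ref{sec:constr}, and let $\Omega=\{|z|<2,\ |w|<e^{-\varphi}\}$. This domain is bounded and pseudoconvex. Over $\{|z|>3/2\}$ it is given by $|z|^2+|w|^2e^{2h(z)}<4$ with $h$ harmonic, so its boundary there is smooth and strictly pseudoconvex. Elsewhere the boundary is of class $C^{0,\omega}$ by Lemma \ref{regularity}. Property $(P)$ fails by Lemma \ref{noP}. It remains to prove that $\{Q\le1\}$ is precompact.

Multiplication by smooth functions of $z$ is bounded on $\dom Q$. Forms supported over $\{|z|\ge8/5\}$ satisfy the subelliptic estimate for strictly pseudoconvex boundaries. So we need only consider forms $\gamma$ with $Q(\gamma)\le1$ which are supported over $\{|z|\le9/5\}$. By interior ellipticity it is enough to prove that
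\begin{equation}\label{layer}
\int_{Y_\delta}|\gamma|^2\to0\quad\text{uniformly as }\delta\to0,\qquad Y_\delta=\{e^{-\delta}<|w|e^{\varphi}<1\}.
\end{equation}

We begin with $\gamma_1$. Let $P$ be the Bergman projection in the fibers, whose radii over $\{|z|\le 9/5\}$ lie between two positive constants. On almost every fiber $\gamma_1-P\gamma_1=g_w$, where $g$ solves $g_{w\bar w}=\partial_{\bar w}\gamma_1$ with zero boundary values. So $\gamma_1-P\gamma_1$ is controlled in $W^{1,2}$ of the fiber by $\partial_{\bar w}\gamma_1$. Lemma \ref{apriori} gives $\int_{Y_\delta}|\gamma_1-P\gamma_1|^2\le C\delta$.

Write $P\gamma_1=\sum_{k\ge0}p_k$, where $p_k$ is a function of $z$ times $w^k$. Define the fiber integrals
\[
B_k(z)=\int\gamma_1\,\bar w^k,\qquad C_k(z)=\int(\dbar^*\gamma)\,\bar w^k.
\]
Testing $\gamma\in\dom\dbar^*$ against the functions $f(z)w^k$, $f\in C^\infty_0(D)$, shows that $\partial_zB_k=-C_k$. As $B_k$ has compact support in $D$, it lies in $W^{1,2}$, and
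\[
\|p_k\|^2=\frac{k+1}\pi\int|B_k|^2e^{2(k+1)\varphi}\le\frac4{\lm_{(k+1)\varphi}}\cdot\frac{k+1}\pi\int|C_k|^2e^{2(k+1)\varphi}.
\]
By Bessel's inequality for $\dbar^*\gamma$, we get $\sum_{k\ge K}\|p_k\|^2\le4/\inf_{n>K}\lm_{n\varphi}$. This tends to zero as $K\to\infty$, by Section \ref{sec:b}. On the other hand, $\sum_{k<K}\int_{Y_\delta}|p_k|^2\le2K\delta\|\gamma_1\|^2$. Thus \eqref{layer} holds for $\gamma_1$.

To treat $\gamma_2$, fix a positive integer $m$. Mollifying the series in \eqref{phi} gives a smooth subharmonic $\tilde\varphi$ with $|\tilde\varphi-\varphi|\le1/m$ on $D$. The function $b=e^{-2}(|w|^2e^{2\tilde\varphi})^m-1$ is plurisubharmonic, and $-1\le b\le0$ on $\Omega$. On $Y_{1/m}$ we have $b+1\ge e^{-6}$ and
\[
\sum b_{j\bar k}\gamma_j\bar\gamma_k\ge4m^2(b+1)\Big|\tilde\varphi_z\gamma_1+\frac{\gamma_2}{2w}\Big|^2.
\]
For $\delta\le1/m$, Lemma \ref{apriori} therefore yields
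\[
\int_{Y_\delta}|\gamma_2|^2\le Cm^{-2}+C_m\int_{Y_\delta}|\gamma_1|^2.
\]
Letting $\delta\to0$ and then $m\to\infty$ proves \eqref{layer}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sym}}\label{sec:last}

In view of \cite{St}, only the necessity of $(P)$ has to be proved. Throughout this section $\Omega$ is bounded and pseudoconvex, and $N$ is compact. We must deal with the boundary points at which Corollary \ref{graphP} does not apply directly. The first lemma is a variant of the argument, attributed to Catlin, which excludes analytic discs from Lipschitz boundaries \cite[Proposition 9]{FS01}.

\begin{lemma}\label{obstruction}
In a coordinate box, let $u(z)\in W^{1,2}(\C)$ have compact support $K$. Suppose that there are $c,\delta>0$ and sequences $a_i,b_i\to0$, with $d_i=|a_i-b_i|>0$, such that
\[
K\times\overline{B(a_i,cd_i)}\subset\Omega,\qquad\big(K\times(b_i+[-\delta,0])\big)\cap\Omega=\emptyset.
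\]
Then $u=0$.
\end{lemma}

\begin{proof}
We may assume that $c\le1/2$. Let $h(\zeta)=\zeta^{-1/2}(1+\zeta^{1/2})^{-2}$. This is the derivative of a conformal map of $\C\setminus(-\infty,0]$ onto the unit disc. The functions $h_i(\zeta)=d_i^{-1}h((\zeta-b_i)/d_i)$ have $\|h_i\|^2=\pi$, and they tend to zero in $L^2$ outside any neighborhood of $0$. The integrals of $|h_i|^2$ over $B_i=B(a_i,cd_i)$ are bounded below by a positive constant.

Let $\kappa(\zeta)$ be a cutoff function supported in a small disc of radius less than $\delta/2$, and equal to $1$ near $0$. Set
\[
\alpha_i=u\kappa h_i\,d\bar z,\qquad\psi_i=(uh_i\mathbf 1_{B_i},0).
\]
Over $K$ the slit lies outside $\Omega$. Hence for large $i$ we have $\dbar\alpha_i=u\kappa_{\bar\zeta}h_i\,d\bar\zeta\wedge d\bar z$, which tends to zero in $L^2$. Also $\alpha_i\to0$ weakly, so $\|S\alpha_i\|\to0$. The norms of $\psi_i$ and $\dv\psi_i=u_zh_i\mathbf 1_{B_i}$ are bounded. Now \eqref{test} shows that $\|u\|^2\int_{B_i}|h_i|^2\to0$.
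\end{proof}

We say that $\Omega$ is \emph{rigid} at $p\in b\Omega$ if, in a coordinate box $\{z\in D,\ x\in J,\ y\in I\}$ centered at $p$, it has the form $G\times I$ with $G\subset D\times J$. After the box is shrunk, the open set $\{(z,w):(z,\log|w|)\in G\}$ is locally pseudoconvex, and hence pseudoconvex. This has two classical consequences.
\begin{enumerate}
\item[(i)] Consider a continuous family of segments $\{z(s)\}\times[x_1(s),x_2(s)]$, $0\le s\le s_0$, with all endpoints in $G$. If one of the segments lies in $G$, then all do. This is the continuity principle for annuli.
\item[(ii)] If $X\subset D$ is open, $J_0\subset J$ is an open interval, and $G\cap(X\times J_0)=\{a(z)<x<b(z)\}$ with $a<b$, then $a$ and $-b$ are subharmonic. This theorem of Hartogs is also a case of Kiselman's minimum principle \cite{Ki}.
\end{enumerate}

The next proposition requires no modulus of continuity at all.

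\begin{proposition}\label{slide}
Let $\Omega$ be rigid at $p$. Suppose that there are maps $T_s(z,x)=(z+s,\tau(s,x))$, $0\le s\le s_0$, with $\tau$ continuous and $|\tau(s,x)-x|\le Cs$. Suppose also that $T_s(\overline G\cap U)\subset G$ for $0<s\le s_0$, where $U$ is a neighborhood of $(0,0)$. Then $p$ has a compact neighborhood in $b\Omega$ with property $(P)$.
\end{proposition}

\begin{proof}
Since $T_{s_0}(0,0)\in G$, some box $D_1\times J_1\subset U$ about the origin is mapped by $T_{s_0}$ into a convex subset of $G$. By (i), each fiber of $G\cap(D_1\times J_1)$ over the $z$-plane is an interval. Choose a smaller box $D_0\times J_0$, and decrease $s_0$ so that $T_s(D_0\times J_0)\subset D_1\times J_1$ for $s\le s_0$. Let $X$ be the projection of $G\cap(D_0\times J_0)$, and let $(a(z),b(z))$ be the fiber of this set over $z\in X$. By (ii), $a$ and $-b$ are bounded subharmonic functions on $X$.

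Suppose that $z$ and $z+s$ lie in $X$, with $0<s\le s_0$. The fiber of $G\cap(D_1\times J_1)$ over $z+s$ is an interval which meets $J_0$ and contains $\tau(s,x)$ for all $x\in(a(z),b(z))$. Hence $a(z+s)\le a(z)+Cs$ and $b(z+s)\ge b(z)-Cs$. If $B(z_1,d)\subset X$ and $d\le s_0$, Lemma \ref{slit} now gives
\begin{equation}\label{third}
a(z)-a(z_1),\ \ b(z_1)-b(z)\ \le\ C\Big(\frac{|z-z_1|}d\Big)^{1/3}\qquad(z\in B(z_1,d)),
\end{equation}
with $C$ independent of $z_1$ and $d$. In particular, $a$ and $b$ are locally H\"older continuous. So near any boundary point with $z\in X$ and $x\in J_0$, the domain is $\{x<b(z)\}$ or $\{x>a(z)\}$. Corollary \ref{graphP} applies at such a point, with $\omega(r)=r^{1/3}$ and with $\zeta$ or $-\zeta$ as a coordinate.

Take a small closed box $D_2\times J_2\subset D_0\times J_0$ about the origin, and consider the compact set
\[
\Lambda=\{(z,x)\in\overline G\cap(D_2\times J_2):z\notin X\}.
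\]
If $(z,x)\in\Lambda$, then $z+s\in X$ for $0<s\le\operatorname{diam}D_2$. The projection of $\Lambda$ to the $z$-plane therefore meets each horizontal line at most once, and has zero area.

We claim that each fiber of $\Lambda$ has at most one point. Suppose that $(z_0,x_1)$ and $(z_0,x_2)$ lie in $\Lambda$, with $x_1<x_2$. For small $s>0$, the point $z_s=z_0+s$ lies in $X$, and $a(z_s)\le x_1+Cs$, $b(z_s)\ge x_2-Cs$. Let $z_s'$ be a point outside $X$ nearest to $z_s$, and let $d_s=|z_s-z_s'|\le s$. Let $J'$ be the closed middle third of $[x_1,x_2]$. By \eqref{third} there is $c>0$ such that
\[
\overline{B(z_s,cd_s)}\times J'\subset G
\]
for all small $s$. There is also $\delta>0$ such that $(z_s'+[-\delta,0])\times J'$ misses $G$ for all small $s$. Indeed, if $(z_s'-\sigma,x)$ were a point of $G$ in this set, applying $T_\sigma$ would show that $z_s'\in X$. We have reached the situation of Lemma \ref{obstruction}, with the two coordinates interchanged and with $u$ any test function supported in $J'\times I$. This contradiction proves the claim.

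By Lemma \ref{jensen}(a), $\Lambda\times I'$ has property $(P)$ for every compact interval $I'\subset I$. The rest of $b\Omega\cap(D_2\times J_2\times I')$ is covered by countably many compact sets with property $(P)$. Sibony's union theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=(z_0,w_0)\in b\Omega$. Let $v=(v_1,v_2)$ be the inward direction of the axis along which $b\Omega$ is a graph near $p$. For $q$ near $p$ and small $s>0$, we have $q+sv\in\Omega$ whenever $q\in\overline\Omega$. Also $p-sv\notin\Omega$.

Suppose first that $v_1=0$. The points $p\pm sv$ cannot lie on the same orbit of the rotations, so $\re(\bar w_0v_2)\ne0$. For $z$ near $z_0$, the line $s\mapsto(z,w_0+sv_2)$ crosses $b\Omega$ near $p$ at a single parameter value, which is a $C^{0,\omega}$ function of $z$. Moreover $\log|w_0+sv_2|$ is a smooth function of $s$ with nonzero derivative at $0$. Hence $\Omega=\{x+\varphi(z)<0\}$ near $p$, with $\varphi\in C^{0,\omega}$ and $\zeta=\pm\log(w/w_0)$. By (ii), $\varphi$ is subharmonic, so Corollary \ref{graphP} applies.

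Suppose next that $v_1\ne0$ and $w_0\ne0$. Then $\Omega$ is rigid at $p$ in the coordinates $(z-z_0)/v_1$ and $\zeta=\log(w/w_0)$. Proposition \ref{slide} applies with $\tau(s,x)=\log|e^x+sv_2/w_0|$.

Finally let $w_0=0$, so that $v_1\ne0$. If $(z,0)\in b\Omega$ is near $p$, then $(z+sv_1,sv_2)\in\Omega$ for small $s>0$. Rotating, we get $(z+sv_1,-sv_2)\in\Omega$, and adding $sv$ gives $(z+2sv_1,0)\in\Omega$. So near $p$ the planar set $b\Omega\cap\{w=0\}$ meets each line parallel to $v_1$ at most once. It has zero area, and its compact subsets have property $(P)$ by Lemma \ref{jensen}(a).

Thus $b\Omega$ is a countable union of compact sets with property $(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $p\in b\Omega$ be a point where $Z\ne0$. Choose coordinates in which $Z=i\partial_\zeta$; then $\Omega$ is rigid at $p$. The uniform cone condition of a Lipschitz boundary persists in these coordinates. So there is an open set of vectors $v$ such that $q+sv\in\Omega$ for all $q\in\overline\Omega$ near $p$ and all small $s>0$. Choose one with $v_1\ne0$, and rescale $z$ so that $v_1=1$. Proposition \ref{slide} applies with $\tau(s,x)=x+s\re v_2$.

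The zero set of $Z$ is an analytic set of dimension at most one. It is therefore a countable union of points and of compact pieces of smooth complex curves. Let $z\mapsto\gamma(z)$ parametrize such a curve near a point $p\in b\Omega$. Choose a vector $v$ in the open inward cone at $p$ which is transversal to the curve, and use $(z,\zeta)\mapsto\gamma(z)+\zeta v$ as coordinates. Let $E$ be the set of $z$ in a small closed disc for which $\gamma(z)\in b\Omega$. The interior and exterior cone conditions give $c,\delta>0$ such that
\[
E\times\overline{B(s,cs)}\subset\Omega\quad(0<s\le\delta),\qquad(E\times[-\delta,0])\cap\Omega=\emptyset.
\]
By Lemma \ref{obstruction}, $E$ supports no nonzero function in $W^{1,2}(\C)$. By Lemma \ref{jensen}(a), $\gamma(E)$ has property $(P)$. Once more $b\Omega$ is a countable union of compact sets with property $(P)$.
\end{proof}

\begin{thebibliography}{99}
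\bibitem{Ma} P.~Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for which the $\dbar$-Neumann problem is not compact}, Ph.D. thesis, UCLA, 1997.
\end{thebibliography}

\end{document}
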